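\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\LARGE\bf The Edge of a Gravitational Field}\\[2mm]
{\Large\bf Why Einstein's Frames End at Horizons}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The homogeneous gravitational field of Schucking and Surowitz fills half of Minkowski spacetime and stops at a null hyperplane. We show that neither homogeneity nor flatness is responsible. In any smooth spacetime of any dimension, the edge of a complete field of observers is a smooth, totally geodesic null hypersurface, provided the field strength is bounded by an integrable function of the distance $\delta$ from the edge. If the observers are only assumed to approach the speed of light, a strength $o(\delta^{-1/2})$ gives the same conclusion. Both conditions are sharp, and at the critical rate we find the best constant. All domains of such fields are determined in the spacetimes of constant curvature and in Kruskal spacetime.
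\end{abstract}

\section{Einstein's Homogeneous Field}

In 1907 Einstein declared a uniformly accelerated reference system equivalent to a homogeneous gravitational field \cite{Einstein}. Within months a letter from Planck obliged him to qualify the words ``uniformly accelerated''. Born's hyperbolic motion shows the difficulty: the observer on $x^2-t^2=\rho^2$ feels the acceleration $1/\rho$, which differs from that of his neighbors.

A century later Schucking and Surowitz \cite{SS} took the gravitational field to be the set of Ricci rotation coefficients of an orthonormal frame, or equivalently the torsion of its teleparallelism. They constructed a frame in the Minkowski plane whose coefficients are constant. This frame exists only on one side of a light ray.

Much is now known about such fields. A frame with constant torsion is locally a left-invariant frame on a Lie group. Boucetta has described all flat Lorentzian Lie groups \cite{B1}, and many of those with nonzero constant curvature \cite{B2}. Duncan and Ihrig had shown that an incomplete flat homogeneous spacetime is a quotient of a half-space bounded by a null hyperplane \cite{DI}.

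The same boundaries appear in the completeness theorem of Carri\`ere \cite{Car} and Klingler \cite{Kli}. Its main step shows that the universal cover of a closed Lorentzian manifold of constant curvature is a region of the model space bounded by at most two null hyperplanes. Frances \cite{Fra} and Allout and Hanounah \cite{AH} carried this step over to products with a Riemannian factor.

All of these results use a large group of isometries and a special ambient geometry. We shall dispense with both, and allow the field strength to become infinite at the edge.

\section{The Reference System}

Let $(M,g)$ be a connected smooth Lorentzian manifold of dimension $d\ge2$ and signature $(-,+,\dots,+)$. A {\it domain over} $M$ is a connected manifold $N$ with a local diffeomorphism $D:N\to M$. Open subsets and developing maps are examples. We pull all tensors back to $N$ without change of notation.

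Choose a complete Riemannian metric $k$ on $M$, and let $\bar N$ be the metric completion of $(N,k)$. The {\it edge} is $E=\bar N\setminus N$, and $\delta(x)$ is the distance from $x$ to $E$. The map $D$ extends continuously to $\bar N$. Nothing is assumed about the regularity of $E$.

An {\it observer field} is a smooth unit timelike vector field $U$ on $N$, for example the time leg of a frame. It defines a Riemannian metric and a {\it field strength},
\begin{equation}
h=g+2\,U^\flat\otimes U^\flat,\qquad
\gamma(x)=\sup_{X\ne0}\frac{|\nabla_XU|_h}{|X|_h}.
\end{equation}
The components of $\nabla U$ are among the rotation coefficients of the frame. Bounded torsion therefore implies bounded $\gamma$.

Any field can be restricted to a smaller domain, so we need a condition saying that the edge is real. We call $U$
\begin{itemize}
\item {\it complete} if $h+k$ is a complete metric on $N$, as it is when $h$ is complete;
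\item {\it luminal} if $|U|_k\to\infty$ at every edge point, so that the observers approach the speed of light.
\end{itemize}
We call $U$ {\it tame} if every edge point has a neighborhood in $\bar N$ on which
\begin{equation}\label{tame}
\gamma\le\omega(\delta),\qquad \int_0^1\omega(s)\,ds<\infty,
\end{equation}
for some positive nonincreasing function $\omega$. Another choice of $k$ gives the same space $\bar N$ and changes $\delta$ near an edge point by a bounded factor. It affects none of these notions, and we may take $k$ Euclidean in any small chart.

We shall use some elementary facts about lifting. A {\it section} over $K\subset M$ is a continuous map $\sigma:K\to N$ with $D\sigma={\rm id}$. Sections over a connected set coincide if they agree at one point, and a section over a compact set extends to a neighborhood. If $K$ is open and convex in a Euclidean chart, $\sigma$ extends continuously to a map $\bar K\to\bar N$, and
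\begin{equation}\label{dist}
\delta(\sigma(x))\ge{\rm dist}(x,\partial K).
\end{equation}
A path of finite length can be lifted until it ends or its lift converges to an edge point. Hence, for $x$ near the edge, the open ball of radius $\delta(x)$ about $D(x)$ has a section through $x$. This ball cannot be enlarged, so at least one lifted radius ends at an edge point. We call such a point a {\it foot} of $x$.

Finally, a {\it horizon} will mean a smooth, totally geodesic null hypersurface, that is, a null hypersurface without expansion or shear.

\section{Observers near a Null Hypersurface}

Let $\ell,n$ be future null vector fields with $g(\ell,n)=-1$. Let $Y_1,\dots,Y_{d-2}$ be orthonormal and orthogonal to both. For a positive function $\psi$ put
\begin{equation}\label{U}
U=\frac1\psi\,\ell+\frac\psi2\,n,\qquad e=\psi n-U .
\end{equation}
Then $U,e,Y_i$ is an orthonormal frame, and
\begin{equation}\label{h}
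h=\frac{2}{\psi^2}(\ell^\flat)^2+\sum_i(Y_i^\flat)^2+\frac{\psi^2}{2}(n^\flat)^2 .
\end{equation}
Differentiating Eq.~(\ref{U}) and the identity $g(U,n)=-1/\psi$ gives
\begin{align}
g(\nabla U,Y_i)&=\psi^{-1}g(\nabla\ell,Y_i)+\tfrac12\psi\,g(\nabla n,Y_i),\label{DY}\\
g(\nabla U,e)&=d\log\psi-g(\psi U,\nabla n).\label{De}
\end{align}

Now let $H=\{u=0\}$ be a smooth null hypersurface, with $du\neq 0$. Write $B$ for the Hessian of $u$ restricted to the span of the $Y_i$, and $|B|$ for its operator norm. On $H$ this is the null second fundamental form, which vanishes exactly when $H$ is a horizon.

Locally we can choose $u$ to solve the eikonal equation. Take $\ell=\pm\nabla u$, so that $\nabla_\ell\ell=0$, and let $\psi=\psi(u)$ be bounded on $u>0$. Evaluate Eqs.~(\ref{DY}) and (\ref{De}) on the $h$-orthonormal basis $\sqrt2\,\ell/\psi$, $\psi n/\sqrt2$, $Y_j$. Up to bounded terms, the first vector contributes nothing, the second contributes $\pm\psi'/\sqrt2$ to the $e$-component, and $Y_j$ contributes $\pm B(Y_j,Y_i)/\psi$ to the $Y_i$-component. Thus
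\begin{equation}\label{model}
\gamma=\max\Big(\frac{|\psi'|}{\sqrt2},\ \frac{|B|}{\psi}\Big)+O(1).
\end{equation}
The field is luminal if $\psi\to0$. Since $h\ge2\,du^2/\psi^2$, it is complete if $\int_0du/\psi=\infty$.

In Minkowski spacetime with constant $\ell$ and $n$ we have exactly $\gamma=|\psi'|/\sqrt2$. The choice of $\psi$ proportional to $u$ is the field of Schucking and Surowitz. The choice $\psi=u(1-u)$ gives a complete field of bounded strength on a slab.

\section{The Edge of a Gravitational Field}

Equation (\ref{model}) suggests that expansion and shear of the edge must be paid for in field strength. This turns out to be so for all observer fields and all domains.

\begin{theorem}\label{T1}
Let $U$ be an observer field on a domain $N$ over $M$. Suppose that either
\begin{itemize}
\item[(a)] $U$ is complete and tame, or
\item[(b)] $U$ is luminal and $\gamma^2\delta\to0$ at every edge point.
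\end{itemize}
Then $\bar N$ is a smooth manifold with boundary $E$, the map $D$ extends to an immersion of $\bar N$, and $E$ is a horizon.
\end{theorem}

If $h$ is complete and $\gamma$ is bounded, then (a) holds for every local isometry $D$ into every $M$. This covers all Lorentzian Lie groups and the universal covers of all closed Lorentzian manifolds. If $M$ contains no horizon, then $E$ is empty and $D$ is a covering map.

Neither growth condition can be relaxed.

\begin{theorem}\label{T2}
Let $H=\{u=0\}$ be a smooth null hypersurface, let $M$ be a small neighborhood of a point $p\in H$, and let $N=\{u>0\}$.
\begin{itemize}
\item[(i)] Every luminal field on $N$ satisfies
\begin{equation}\label{sharp}
\limsup_{x\to p}\gamma^2u\ \ge\ \frac{|B(p)|}{2\sqrt2}.
\end{equation}
If $B(p)\ne0$, some luminal field attains equality.
\item[(ii)] For every positive nonincreasing $\omega$ with $\int_0^1\omega=\infty$, there is a complete field on $N$ with $\gamma\le\omega(\delta)$ near $p$.
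\item[(iii)] If $H$ is a horizon, there is a complete field on $N$ with $\gamma$ bounded near $p$.
\end{itemize}
\end{theorem}

Multiplying $u$ by a positive function scales both sides of Eq.~(\ref{sharp}) alike, so the inequality does not depend on the choice of $u$.

In the spacetimes of the next theorem, every piece of a horizon lies in a closed connected horizon, which we call {\it full}.

\begin{theorem}\label{T3}
Let $M$ be a simply connected complete spacetime of constant curvature, or Kruskal spacetime. A domain over $M$ carries a field satisfying (a) or (b) if and only if $D$ is injective and its image is $M$ or one of the following:
\begin{itemize}
\item in Minkowski spacetime, a half-space bounded by a null hyperplane, or the slab between two parallel null hyperplanes;
\item in de Sitter spacetime with $d\ge3$, one side of a full horizon;
\item in the universal covers of anti-de Sitter spacetime and of two-dimensional de Sitter spacetime, one side of a full horizon, or the region between two disjoint full horizons;
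\item in Kruskal spacetime, one of the four halves bounded by one of the two null hypersurfaces $r=2m$.
\end{itemize}
\end{theorem}

Sections \ref{S5} to \ref{S8} prove Theorem \ref{T1}. The other two theorems follow in Sections \ref{S9} and \ref{S10}.

\section{The Velocity of the Observers}\label{S5}

In this section and the next two we work near one edge point. We assume that Eq.~(\ref{tame}) holds there and that $U$ is complete or luminal. This includes case (b), with $\omega(s)=s^{-1/2}$. We may take $\omega\ge1$, and we put $\Omega(r)=\int_0^r\omega$. The metric $k$ is Euclidean in a small chart, $|X|$ is its norm, and $C$ denotes constants.

Choose a smooth orthonormal frame $T,e_1,\dots,e_{d-1}$ of $M$ over the chart. After reversing $U$ where necessary, write $U=\Gamma T+U^ae_a$ with Lorentz factor $\Gamma\ge1$. Put
\begin{equation}
\beta^a=\frac{U^a}{1+\Gamma},\qquad V=\frac U\Gamma=T+\frac{2\beta^ae_a}{1+|\beta|^2}.
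\end{equation}
The vector $\beta$ lies in the Poincar\'e ball model of velocity space, whose metric is $(1+\Gamma)^2|d\beta|^2$. The connection forms of the frame $T,e_a$ are bounded, and $|X|_h\le C\Gamma|X|$. Hence
\[
(1+\Gamma)\,|d\beta(X)|\le\gamma|X|_h+C\Gamma|X|\le C\Gamma(1+\gamma)|X| .
\]
The Lorentz factor cancels, and we obtain
\begin{equation}\label{beta}
|d\beta|\le C(1+\gamma).
\end{equation}

Let $K$ be an open convex set of diameter $L$ that contains a ball of radius $r$ about a point $o$. Suppose $K$ has a section $\sigma$ near our edge point, and regard all fields as fields on $K$. For $x\in\bar K$, the point $(1-t)x+to$ is at distance at least $tr$ from $\partial K$. By Eqs.~(\ref{dist}) and (\ref{beta}), the variation of $\beta$ along this segment for parameters in $(0,t]$ is at most
\begin{equation}\label{osc}
C\,(L/r)\,\Omega(tr).
\end{equation}
This bound is uniform in $x$, so $\beta$ and $V$ extend continuously to $\bar K$.

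Let $q\in\partial K$ be a point with $\sigma(q)\in E$. Then $|\beta(q)|=1$. For a luminal field this is the definition. For a complete field it holds because otherwise the segment from $o$ to $q$ would have finite $(h+k)$-length. So $V(q)$ is null.

Suppose that a vector $X_0$ orthogonal to $V(q)$ points into $K$. Extend it with constant components and put
\[
X=X_0+g(X_0,V)\,T .
\]
This field is continuous on $\bar K$, orthogonal to $U$, and equal to $X_0$ at $q$. Extend it continuously beyond $\bar K$. Peano's theorem gives an integral curve $c$ with $c(0)=q$. For small $t>0$ this curve lies in $K$, at distance at least $t/C$ from $\partial K$.

Since $X$ is orthogonal to $U$, the norm $|X|_h^2=g(X,X)$ is bounded. The part of $T$ orthogonal to $U$ has length less than $\Gamma$. Therefore
\[
|X\log\Gamma|=\Gamma^{-1}\big|g(\nabla_XU,T)+g(U,\nabla_XT)\big|\le C\,\omega(t/C)
\]
along $c$. The right side is integrable, so $\Gamma$ stays bounded as $t\to0$. This contradicts $|\beta(q)|=1$, and we have proved:

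\begin{lemma}\label{L1}
Over a convex set $K$ with a section, $V$ extends continuously to $\bar K$. At each point of $\partial K$ that lifts to the edge, $V$ is null and no vector of the hyperplane $V^\perp$ points into $K$.
\end{lemma}

\section{The Edge Is Null}\label{S6}

Call an edge point $\xi$ {\it accessible} if some truncated open convex cone $K_0$ with tip $p=D(\xi)$ has a section with $\sigma(p)=\xi$. Every foot is accessible.

Let $\xi$ be accessible. By Lemma \ref{L1} the hyperplane $V(p)^\perp$ is transverse to the axis of $K_0$. Choose linear coordinates $(y,z)$ centered at $p$ in which this hyperplane is $z=0$ and $K_0$ contains $\{|y|<z\le2\epsilon\}$. Here $\epsilon$ will be small.

We now slide narrower cones downward. For $q=(y_q,z_q)$ with $|y_q|<\epsilon/8$ and $-\epsilon/4\le z_q<\epsilon$, let
\[
K_q=\{\,z_q+2|y-y_q|<z<\epsilon\,\}.
\]
The closed top face of $K_q$ lies inside $K_0$. Call $q$ {\it free} if $\sigma$ continues from this face to a section over $K_q$. These continuations agree where they overlap, since each is obtained by lifting vertical segments from the level $z=\epsilon$.

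Let $b(y)$ be the infimum of the heights of the free points over $y$. If $z_q\ge|y_q|$, then $K_q\subset K_0$ and $q$ is free. If $q$ is free, $K_q$ cannot contain $p$, because the lifted $z$-axis ends at $\xi$. Hence
\[
-2|y|\le b(y)\le|y| .
\]
The point $q=(y,b(y))$ is itself free, since its cone is an increasing union of cones with free tips. Moreover $q'\in K_q$ implies $K_{q'}\subset K_q$, so $b$ is $2$-Lipschitz.

We claim that this point $q$ lifts to the edge. The cones $K_q$ have a fixed shape and a size comparable to $\epsilon$. By Eq.~(\ref{osc}), for small $\epsilon$ the hyperplane $V^\perp$ has slope less than $1$ throughout $\bar K_q$. Suppose a point of the lateral surface other than $q$ lifted to the edge. By Lemma \ref{L1}, $V^\perp$ would be the tangent plane there, which has slope $2$. So all of $\bar K_q\setminus\{q\}$ lifts to $N$. If $q$ did too, the section would extend to a neighborhood of $\bar K_q$, and points below $q$ would be free. This proves the claim.

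We now have a section $\sigma$ over the Lipschitz domain
\[
G=\{\,|y|<\epsilon/8,\ \ b(y)<z<\epsilon\,\}.
\]
It extends continuously to the graph of $b$ and sends the graph into $E$.

The extended image is a neighborhood of $\xi$ in $\bar N$. Indeed, a point of $N$ close to $\xi$ can be joined to a point $\sigma(0,z)$, with $z$ small, by a short path in $N$. This path is too short to leave $\sigma(G)$ through the top or the sides, and it cannot cross the graph. Edge points near $\xi$ are limits of such points.

Put $t=z-b(y)$. Near $p$ we have $\delta\ge t/3$, so
\begin{equation}\label{gt}
1+\gamma\le2\,\omega(t/3).
\end{equation}
Integrating Eq.~(\ref{beta}) along vertical lines shows that $V$ is continuous up to the graph.

At a point where $b$ is differentiable, every vector pointing strictly above the tangent plane points into a small convex cone contained in $G$. By Lemma \ref{L1} the tangent plane is then $V^\perp$. So the gradient of the Lipschitz function $b$ agrees almost everywhere with a continuous function, and $b$ is $C^1$. This shows:

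\begin{lemma}\label{L2}
Near an accessible point, $D$ identifies $\bar N$ with a region $z\ge b(y)$, where $b$ is $C^1$. The field $V$ is continuous on this region and is a null normal of the graph of $b$.
\end{lemma}

\section{The Edge Has Neither Expansion nor Shear}\label{S7}

We stay in the situation of Lemma \ref{L2}. If $d=2$ the graph is a null curve and hence a smooth geodesic, so let $d\ge3$.

Choose a smooth null frame $\ell_0,n,m_i$ of $M$ near $p$, normalized as in Section 3, with $n$ not parallel to $V(p)$. Define
\[
\psi=-\frac1{g(U,n)},\qquad w^i=-\frac{g(V,m_i)}{g(V,n)} .
\]
These are smooth functions of position and $\beta$. They are therefore continuous up to the edge, $\psi$ vanishes exactly on the edge, and
\begin{equation}\label{dw}
|dw|+|d\psi|\le C(1+\gamma).
\end{equation}
The field $U$ now has the form of Eq.~(\ref{U}), with
\[
\ell=\ell_0+w^im_i+\tfrac12|w|^2n,\qquad Y_i=m_i+w^in .
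\]
On the edge, $\ell$ is a null normal.

Fix a constant unit vector $(a^i)$, put $Y=a^iY_i$, and consider the one-form
\begin{equation}\label{theta}
\theta=g(\nabla\ell,Y)=d(a\cdot w)+A .
\end{equation}
The coefficients of $A$ are smooth in the position and polynomial in $w$. Hence
\begin{equation}\label{dtheta}
|\theta|+|d\theta|\le C(1+\gamma).
\end{equation}
Equations (\ref{DY}) and (\ref{De}) give
\begin{equation}\label{split}
\theta=\psi\alpha+O(\psi^2),\qquad d\log\psi=\alpha'+O(1),
\end{equation}
where $\alpha=g(\nabla U,Y)$ and $\alpha'=g(\nabla U,e)$ have $h$-norm at most $\gamma$. The errors are measured with $k$. We also note that a covector of $h$-norm $1$ has $k$-norm at most $C/\psi$.

Let $c(s)$, $0\le s\le s_0$, be the curve in the edge above a straight segment in $y$-space. Although $w$ is so far only continuous on the edge, Eq.~(\ref{theta}) defines $\int_c\theta$ as the increment of $a\cdot w$ plus $\int_cA$. We shall estimate this integral on the vertical strip
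\[
S=\{\,c(s)+t\,\partial_z:\ 0\le s\le s_0,\ 0<t\le\tau\,\},
\]
whose tangent vectors are $X=\dot c(s)$ and $Z=\partial_z$.

By Eq.~(\ref{h}), the function $J=\psi\,|X\wedge Z|_h$ satisfies
\[
J^2=2\sum_i(\ell^\flat\wedge Y_i^\flat)(X,Z)^2+O(\psi^2).
\]
So $J$ is bounded and continuous up to the edge. There $g(X,\ell)=0$, and
\begin{equation}\label{J}
J=\sqrt2\;|g(Z,\ell)|\;g(X,X)^{1/2}.
\end{equation}

Let $\chi_R$ be locally Lipschitz functions on $S$ with values in $[0,1]$. Suppose each equals $1$ near $c$, and that $\chi_R\to0$ pointwise as $R\to\infty$. Apply Stokes's theorem to $\chi_R\theta$ on $t\ge t_0$ and let $t_0\to0$. The bottom side gives $\int_c\theta$. By Eqs.~(\ref{gt}) and (\ref{dtheta}) and dominated convergence, the integral of $\chi_R\,d\theta$ and the integrals over the other three sides tend to zero with $1/R$. What remains is
\begin{equation}\label{stokes}
\Big|\int_c\theta\Big|\le\liminf_{R\to\infty}\int_S\big|(d\chi_R\wedge\theta)(X,Z)\big|\,ds\,dt .
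\end{equation}
The two cases of Theorem \ref{T1} call for different cutoffs.

\medskip\noindent{\it Complete fields.}
Let $\rho$ be the $(h+k)$-distance from a fixed point of $N$. It tends to infinity at the edge, so we can take $\chi_R=\min(1,\rho/R)$. Almost everywhere on $S$ we have $|d\rho(v)|\le|v|_h+|v|_k$ for tangent vectors $v$. By the Hahn--Banach theorem, $d\rho=\alpha_1+\alpha_2$ there, with $|\alpha_1|_h\le1$ and $|\alpha_2|_k\le1$. Equations (\ref{dtheta}) and (\ref{split}) give
\[
|(d\rho\wedge\theta)(X,Z)|\le J\gamma+C\psi+C(1+\gamma).
\]
The right side is integrable over $S$. The integral in Eq.~(\ref{stokes}) is thus $O(1/R)$, and $\int_c\theta=0$.

\medskip\noindent{\it Luminal fields.}
Suppose that $\gamma^2t\le\Lambda$ on $S$, and take $\tau$ so small that $\psi<1$. Put $\chi_R=\min(1,R^{-1}\log(1/\psi))$. Equations (\ref{dtheta}) and (\ref{split}) now give
\[
|(d\log\psi\wedge\theta)(X,Z)|\le J\gamma^2+C(1+\gamma)\le\frac{\Lambda J}{t}+C(1+\gamma).
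\]
Integrating Eq.~(\ref{dw}) vertically shows that $\psi\le C\sqrt t$. So $d\chi_R$ vanishes unless $t\ge e^{-2R}/C$, and on that range $\int dt/t\le2R+C$. The right side of Eq.~(\ref{stokes}) is therefore at most $2\Lambda\int\sup_tJ\,ds$. Letting $\tau\to0$ and using Eq.~(\ref{J}), we find
\begin{equation}\label{flux}
\Big|\int_c\theta\Big|\le2\sqrt2\,\Lambda\int_0^{s_0}|g(Z,\ell)|\;g(\dot c,\dot c)^{1/2}\,ds .
\end{equation}
In case (b) we have $\gamma^2t\to0$ uniformly along the compact curve $c$. So $\Lambda$ may be taken arbitrarily small, and again $\int_c\theta=0$.

\medskip
In both cases the integral vanishes for every $c$ and every $a$. On the edge, then, $w$ has continuous partial derivatives in $y$, given by $d(a\cdot w)=-A$. Together with the condition that $\ell$ be normal to the graph, this expresses the first derivatives of $(b,w)$ as smooth functions of $(y,b,w)$. Hence $b$ and $w$ are smooth.

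For $X$ tangent to the edge, $\nabla_X\ell$ is orthogonal to $\ell$ and to every $Y_i$, so it is a multiple of $\ell$. It follows that $g(\nabla_XX',\ell)=0$ for all tangent fields $X'$. We have obtained:

\begin{lemma}\label{L3}
Under (a) or (b), near an accessible point $\bar N$ is a smooth manifold with boundary, immersed by $D$, and its boundary is a horizon.
\end{lemma}

\section{The Edge Has No Corners}\label{S8}

It remains to show that every edge point $\xi$ is accessible. Use normal coordinates at $p=D(\xi)$, with $k$ Euclidean, and write the geodesic equation as $\ddot c=Q_c(\dot c,\dot c)$. Let $c:[0,1]\to N$ be a geodesic near $\xi$ whose maximal speed $\lambda=\max|\dot c|$ is small. We first show that it cannot dip toward the edge.

Fix $s_1\in(0,1)$ and a foot of $c(s_1)$, with image $q$. Lemma \ref{L3} applies at this foot. The lifted ball about $c(s_1)$ touches the edge there, so in coordinates
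\[
c(s_1)=q+\delta\nu,\qquad\dot c(s_1)=X+\mu\nu,
\]
where $\nu$ is the Euclidean unit normal of the edge and $X$ is tangent to it.

Let $c_*$ be the geodesic with $c_*(s_1)=q$ and $\dot c_*(s_1)=X$. It stays in the edge for $s$ near $s_1$, because the edge is totally geodesic. The straight segment from $c(s)$ to $c_*(s)$ is close to the radius and meets the edge transversally. It therefore lifts to a path from $c(s)$ to $E$, and
\[
\delta(c(s))\le F(s):=|c(s)-c_*(s)|,
\]
with equality at $s_1$. At $s_1$ the derivative of $c-c_*$ is parallel to $\nu$. Consequently $F'=\mu$ and $F''=\nu\cdot\big(Q_c(\dot c,\dot c)-Q_q(X,X)\big)$ there, which gives
\begin{equation}\label{barrier}
|F''|\le C(\lambda^2F+\lambda|F'|)\qquad\mbox{at }s_1 .
\end{equation}
The constant $C$ depends only on the chart.

The function $\delta(c(s))/(1-s)^2$ attains a minimum $\kappa>0$ on $[0,1)$. Suppose it does so at $s_1>0$. Then $F-\kappa(1-s)^2$ has a local minimum $0$ at $s_1$, so that $F\le\kappa$, $|F'|\le2\kappa$ and $F''\ge2\kappa$. For small $\lambda$ this contradicts Eq.~(\ref{barrier}). Hence
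\begin{equation}\label{convex}
\delta(c(s))\ge(1-s)^2\,\delta(c(0)).
\end{equation}
Reversing $c$, we also find $\delta(c(s))\ge\frac14\min\{\delta(c(0)),\delta(c(1))\}$.

Now take $x\in N$ close to $\xi$, and a short path $x_t$, $0\le t<1$, in $N$ that starts at $x$ and converges to $\xi$. Let $c_t$ be the short geodesic of $M$ from $D(x)$ to $D(x_t)$. Consider those $t$ for which $c_t$ lifts to a geodesic from $x$ to $x_t$. They form an open set containing $0$. This set is also closed in $[0,1)$: by the last estimate the lifts keep a locally uniform distance from the edge, so all sufficiently close paths lift as well. Thus every $c_t$ lifts.

As $t\to1$, the geodesics $c_t$ converge to the straight segment $c_1$ from $D(x)$ to $p$. By Eq.~(\ref{convex}), $c_1$ lifts on $[0,1)$ and its lift is the pointwise limit of the lifts of $c_t$. The distance of the lifted point $c_1(s)$ from $\xi$ is at most $\lambda(1-s)$, so the lift ends at $\xi$.

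Finally, let $x$ vary over a small disc transverse to such a segment. The lifted segments form a section over an open cone with tip $p$, and this section sends $p$ to $\xi$. So $\xi$ is accessible, and Lemma \ref{L3} completes the proof of Theorem \ref{T1}.

\section{The Critical Rates}\label{S9}

We turn to Theorem \ref{T2}. For part (i) we may assume that the upper limit is finite. Then $U$ is tame near $p$, and Eq.~(\ref{flux}) applies with $H$ as the graph. On $H$ we have $\ell=\varphi\nabla u$ for a smooth nonvanishing function $\varphi$. Hence
\[
\theta(X)=\varphi\,B(X,Y),\qquad g(Z,\ell)=\varphi\,\partial_zu,\qquad u/t\to\partial_zu(p)\ \mbox{ at }p .
\]
Divide Eq.~(\ref{flux}) by $s_0$ and shrink $c$ to $p$. The result is
\[
|B(X,Y)|\le2\sqrt2\;g(X,X)^{1/2}\,\limsup_{x\to p}\gamma^2u
\]
for every tangent vector $X$ and every unit vector $Y$ in the span of the $Y_i$. This is Eq.~(\ref{sharp}).

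For the case of equality, put $\psi=\sqrt{\kappa u}$ in Eq.~(\ref{model}). Then $\gamma^2u$ tends to $\max(\kappa/8,|B(p)|^2/\kappa)$ at $p$. For $\kappa=2\sqrt2\,|B(p)|$ both entries equal $|B(p)|/(2\sqrt2)$.

For part (iii), take $\psi=u$. Since $B=O(u)$, Eq.~(\ref{model}) shows that $\gamma$ is bounded.

For part (ii), note that $\omega$ is unbounded. We may replace it by a smaller smooth function of the same kind. Constant factors in $\omega$ and in its argument are then immaterial, and it suffices to achieve $\gamma\le C\omega(u)$. Choose $u_0$ with $\omega(u_0)\ge1$, and use the variable $v=\int_u^{u_0}\omega$, which runs through $[0,\infty)$. The function $f(v)=1/\omega(u)$ is at most $1$ and decreases to zero. Put
\[
\psi_0(v)=\max_{0\le v'\le v}\big(f(v')-(v-v')\big).
\]
This function is nonincreasing and $1$-Lipschitz, and $f(v)\le\psi_0(v)\le f(v-1)$ for $v\ge1$. Its slope is $-1$ wherever $\psi_0>f$, so that set has measure at most $1$. Hence
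\[
\int_0^{u_0}\frac{du}{\psi_0}=\int_0^\infty\frac f{\psi_0}\,dv=\infty .
\]
Choose a smooth $\psi$ with $\psi_0\le\psi\le2\psi_0$ and $|d\psi/dv|\le2$. The corresponding field is complete. It satisfies $|d\psi/du|\le2\omega$ and $1/\psi\le\omega$, so Eq.~(\ref{model}) gives $\gamma\le C\omega(u)$. Theorem \ref{T2} is proved.

\section{Minkowski, de Sitter, Anti-de Sitter and Kruskal}\label{S10}

We first list the horizons. A totally geodesic hypersurface is determined near a point by its tangent plane. In Minkowski spacetime the full horizons are therefore the null hyperplanes. In de Sitter and anti-de Sitter spacetime they are the components of the sections of the quadric by linear hyperplanes with null normal, lifted to the universal cover.

For de Sitter spacetime with $d\ge3$ they are cylinders $\mathbb R\times S^{d-2}$. Any two of them meet, because two independent null vectors have a spacelike orthogonal complement. For anti-de Sitter spacetime, in static coordinates $(t,x)$, they are the entire graphs
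\[
t=t_0\pm\arccos\frac{\nu\cdot x}{\sqrt{1+|x|^2}},\qquad|\nu|=1 .
\]
The two-dimensional de Sitter case follows by reversing the sign of the metric.

On any horizon, $R(X,X')\ell$ is a multiple of $\ell$ for tangent vectors $X,X'$. In a four-dimensional vacuum this makes $\ell$ a repeated principal null direction. In Kruskal spacetime $\ell$ must then be radial, so one of the two Kruskal coordinates is constant on the horizon. The expansion vanishes only if that constant is zero. There are thus two full horizons, each of the form $\mathbb R\times S^2$, and they cross.

In all these spacetimes each point has a chart onto a ball which every full horizon meets, if at all, in a single hyperplane section. Projective charts and Kruskal coordinates have this property.

Now let $N$ carry a field satisfying (a) or (b), and let $F$ be a component of $E$. By Theorem \ref{T1} and uniqueness, $D$ maps $F$ locally diffeomorphically into one full horizon $H$. Since $F$ is complete for the metric induced by $k$, this map is a covering. It is a diffeomorphism whenever $H$ is simply connected.

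The only exception to consider is de Sitter spacetime with $d=3$. There $H$ retracts onto a great circle of the equatorial two-sphere. The part of $\bar N$ over this sphere is a complete surface of constant positive curvature with geodesic boundary. Two interior points of one of its components are joined by a minimizing geodesic, whose image is at most half a great circle. So $D$ is injective on the interior of each component. A collar of $F$ then shows that the covering has one sheet in this case too.

Each $H$ separates $M$, and a collar of $F$ maps to one side of it. Attach to $\bar N$, along every $F$, a copy of the closure of the other side. This gives a connected manifold $N'$ without boundary and a local diffeomorphism $N'\to M$.

In one of the charts above, a straight segment either lies in a given full horizon or crosses it at most once. Once its lift enters the interior of an attached piece from $\bar N$, it stays there. So the lift eventually remains in one attached piece or in $\bar N$, and each of these is complete. All such segments therefore lift, and $N'\to M$ is a covering. As $M$ is simply connected, it is a diffeomorphism. Thus $\bar N$ is a closed region of $M$ bounded by disjoint full horizons.

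In Kruskal spacetime and in de Sitter spacetime with $d\ge3$, there can be only one such horizon. In the other cases the horizons are entire graphs over a common connected base. Of three disjoint graphs, one separates the other two, so there are at most two. In Minkowski spacetime disjoint hyperplanes are parallel. This gives the list in Theorem \ref{T3}.

Conversely, each full horizon is the zero set of a solution $u$ of the eikonal equation defined near it. In Kruskal spacetime, take a Kruskal coordinate. Each of the other spacetimes is conformal to part of a static one in which the horizon is a graph $t=f(x)$, and we take $u=\pm(t-f(x))$. Use the field of Section 3 with $\psi=u$ near each boundary horizon, and any future-directed observer field elsewhere. Join them by a partition of unity and normalize. The resulting field is complete, and its strength is bounded near each edge point. This proves Theorem \ref{T3}.

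\section{Discussion}

Two familiar frames lie just outside Theorem \ref{T1}. Born's frame has $\gamma=1/\rho$. This is of order $\delta^{-1/2}$ along the sides of the Rindler wedge and of order $\delta^{-1}$ on the axis leading to its corner. By Theorem \ref{T3}, no choice of observers on the wedge, or on the Schwarzschild exterior, satisfies (a) or (b).

Milne's observers inside a light cone have $\gamma=(t^2-r^2)^{-1/2}$. With $u=t-r$ and $d\ge3$, we find $\gamma^2u\to1/(2r)$ and $|B|=1/r$. They exceed the bound of Eq.~(\ref{sharp}) by the factor $\sqrt2$.

The geometric idea behind the argument is that a large boost flattens a ball toward a null hyperplane. It is due to Carri\`ere \cite{Car}, and Zeghib used it to obtain totally geodesic null hypersurfaces from divergent sequences of isometries \cite{Zeg}. The integration along segments in Section \ref{S5} and the logarithmic cutoff in Section \ref{S7} are standard devices of analysis. Chru\'sciel and Klinger found null boundaries by other means for continuous extensions of certain cosmological spacetimes \cite{CK}.

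For universal covers of closed manifolds of constant curvature, Theorem \ref{T3} returns the main step of Carri\`ere and Klingler. Their last step, which uses compactness to exclude the boundary, has no counterpart here, as the half-space and the slab show.

Without a group of isometries, and with unbounded $\gamma$, balls of a fixed size are no longer available to be flattened. Their place is taken by the velocity estimate (\ref{beta}) and the flux estimate (\ref{stokes}), which need no assumption on the curvature. We have assumed throughout that the ambient metric is smooth, and make no claim about extensions of low regularity.

\section{Conclusion}

The light ray that bounds the homogeneous field of Schucking and Surowitz is an instance of a general law. In every spacetime, a complete field of tame strength can end only at a horizon, and locally every horizon is the edge of a complete field of bounded strength. Observers who approach the speed of light at a null hypersurface with expansion or shear must meet a field that grows at least like $\delta^{-1/2}$, with the constant given in Eq.~(\ref{sharp}).

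\end{document}
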